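\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\Pr}{{\bf Pr}}

\begin{document}

\title{A Short Proof of the Lower Bound on the Probability of a Rational
Outcome for Monotone Generalized Social Welfare Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In~\cite{Keller}, Keller proved Kalai's conjecture that a monotone and
balanced generalized social welfare function on three alternatives has a
rational outcome with probability at least $3/4$, when the voters rank the
alternatives uniformly and independently. His proof combines the
Fourier-Walsh expansion, the noise operator, and the FKG inequality. In this
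paper we prove the theorem, in Keller's general form for unbalanced functions
and non-uniform preferences, without these tools and without appeal to any
other result. The proof consists of one observation: if a voter is replaced by
three independent coin tosses, the probability of a cyclic outcome does not
decrease. The argument also determines the cases of equality and the exact
class of product distributions for which the general bound holds.
\end{abstract}

\section{Introduction}

Suppose that each of $n$ voters ranks three alternatives $A,B,$ and $C$,
without ties. A {\it generalized social welfare function} (GSWF) takes these
rankings and declares a winner in each of the pairs $(A,B)$, $(B,C)$, and
$(C,A)$. We assume {\it Independence of Irrelevant Alternatives} (IIA), which
means that the decision on a pair uses only the way the voters order that
pair. The GSWF is then given by three Boolean {\it choice functions} $f,g,$ and
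$h$, one for each pair. The outcome is {\it rational} if the three decisions
agree with some ranking, and {\it irrational} if they form a cycle.

Condorcet observed that the majority rule can produce a cycle, and by Arrow's
theorem~\cite{Arrow}, so can every non-dictatorial GSWF that satisfies IIA and
respects unanimity. Kalai~\cite{Kalai} expressed the probability of a cycle
through the Fourier-Walsh coefficients of $f,g,$ and $h$; see~\cite{Mossel}
for a survey of the work that followed. One of his conjectures concerns GSWFs
that are {\it monotone} (additional support never makes an alternative lose a
pair) and {\it balanced} (under uniform preferences, each pair is decided either
way with probability $1/2$). It was proved by Keller.

\begin{theorem}[{\cite[Theorem~1.2]{Keller}}]\label{Thm:Main}
If the voters choose their rankings independently and uniformly, then every
monotone and balanced GSWF on three alternatives that satisfies IIA has a
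rational outcome with probability at least $3/4$.
\end{theorem}

Keller obtained this from a more general inequality, stated below as
Theorem~\ref{Thm:General}. His proof, the only one we know of in the
literature, has three parts. A generalization of Kalai's formula reduces the
problem to the correlations between pairs of choice functions. Each
correlation is then written in terms of a noise operator with a negative
parameter, which is shown to reverse monotonicity. Finally, the FKG
inequality~\cite{FKG} determines the sign of each correlation. The first part
can be shortened by expanding the indicator of a cycle into pairwise products,
as in~\cite{Kalai,Mossel}, but a correlation inequality for the pairs is still
needed after that.

\medskip

In this paper we prove the general inequality directly, with neither a
reduction to pairs nor a correlation inequality. We replace the voters, one at
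a time, by voters who decide the three pairs by independent coin tosses. Each
replacement is checked by comparing four pairs of numbers, and at the end the
three decisions of the society are independent. The argument gives slightly
more than Keller's theorem, as it bounds each of the two cycles separately.

Replacing one coordinate at a time is a standard device. It appears in
Lindeberg's proof of the central limit theorem and in the ``bond-splitting''
proof of the van den Berg-Kesten inequality~\cite{BK,BF}. It is also classical
that suitable forms of negative dependence pass to monotone functions of
independent random vectors. This is due to Lehmann~\cite{Lehmann} for pairs,
and Proposition~\ref{Prop:Cycle} below could be derived from the theory of
negative association of Joag-Dev and Proschan~\cite{JP}. Gladkov and
Pak~\cite{GP} proved an inequality of the same form for three pairwise
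independent percolations. Our contribution is the observation that the
replacement device, applied to the cycle itself, proves all of Keller's theorem
in a few lines.

\medskip

Section~\ref{Sec:Prelim} fixes the notation, and Section~\ref{Sec:Proof}
contains the entire proof. Section~\ref{Sec:Tight}, which is not needed for the
proof, treats equality and general product distributions. There we also show
that without monotonicity even the bound $2/3$ fails, which answers a question
left open in~\cite{Keller}.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Ballots and Choice Functions}

We record the ranking of voter $i$ as a {\it ballot}
$(x_i,y_i,z_i)\in\{0,1\}^3$, whose bits indicate whether the voter prefers $A$
to $B$, $B$ to $C$, and $C$ to $A$, respectively. The six rankings correspond to
the ballots other than $000$ and $111$. Put $x=(x_1,\ldots,x_n)$, and define $y$
and $z$ likewise. The choice functions are maps
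$f,g,h:\{0,1\}^n\to\{0,1\}$, and the outcome is $(f(x),g(y),h(z))$, read in the
same way as a ballot. Thus the probability of an irrational outcome is
\[
W(f,g,h)=\Pr[f(x)=g(y)=h(z)].
\]
The GSWF is monotone if $f,g,$ and $h$ are non-decreasing in every coordinate.
We write
\[
p_1=\Pr[f(x)=1],\qquad p_2=\Pr[g(y)=1],\qquad p_3=\Pr[h(z)=1].
\]

\subsection{Even Product Distributions}

Let $\alpha,\beta,\gamma\geq0$ satisfy $\alpha+\beta+\gamma=1/2$. In the {\it
even product distribution} $D(\alpha,\beta,\gamma)$ of~\cite{Keller}, the
ballots are independent, and each of them has the law
\[
\Pr[110]=\Pr[001]=\alpha,\qquad
\Pr[011]=\Pr[100]=\beta,\qquad
\Pr[101]=\Pr[010]=\gamma.
\]
The uniform distribution is $D(1/6,1/6,1/6)$. Every bit of a ballot equals $1$
with probability $\alpha+\beta+\gamma=1/2$. Hence each of $x,y,z$ is uniform on
$\{0,1\}^n$, and $p_1,p_2,p_3$ are the expectations of $f,g,h$ under the
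uniform measure.

\section{The Lower Bound on the Probability of Rational Choice}
\label{Sec:Proof}

The general form of Keller's theorem is the following.

\begin{theorem}[{\cite[Theorem~4.2]{Keller}}]\label{Thm:General}
Let $f,g,h$ be monotone, and let the ballots have the distribution
$D(\alpha,\beta,\gamma)$ with $\alpha,\beta,\gamma\leq1/4$. Then
\begin{equation}\label{Eq:Main}
W(f,g,h)\leq p_1p_2p_3+(1-p_1)(1-p_2)(1-p_3).
\end{equation}
\end{theorem}

Theorem~\ref{Thm:Main} is the case $\alpha=\beta=\gamma=1/6$ and
$p_1=p_2=p_3=1/2$, in which the right hand side is $1/4$. In turn,
(\ref{Eq:Main}) is the sum of the cases $c=1$ and $c=0$ of the next proposition.

\begin{proposition}\label{Prop:Cycle}
Under the assumptions of Theorem~\ref{Thm:General}, for each $c\in\{0,1\}$,
\[
\Pr[f(x)=g(y)=h(z)=c]\;\leq\;\Pr[f(x)=c]\cdot\Pr[g(y)=c]\cdot\Pr[h(z)=c].
\]
\end{proposition}

\begin{proof}
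Let $E$ be the event $f(x)=g(y)=h(z)=c$. It is defined for all
$x,y,z\in\{0,1\}^n$, so we may allow the ballots $000$ and $111$ as well. For
$0\leq i\leq n$, let $P_i$ be the probability of $E$ when voters $1,\ldots,i$
fill in their ballots by three independent fair coin tosses, and the others
vote as before, all voters being independent. Then $P_0$ is the left hand side
of the inequality. Also, $P_n$ is the right hand side, because for $i=n$ the
vectors $x,y,z$ are independent and uniform. So it suffices to show that
$P_{i-1}\leq P_i$.

These two experiments differ only in voter $i$. Fix the ballots of all the
other voters. By monotonicity, $f(x)$ is now either constant or equal to $x_i$,
and likewise for $g(y)$ with $y_i$ and for $h(z)$ with $z_i$. Therefore, either
$E$ is impossible, or $E$ says exactly that $k$ specified bits of the ballot
$(x_i,y_i,z_i)$ are equal to $c$, for some $0\leq k\leq3$. In the latter case
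its probability is as follows:
\[
\begin{array}{l|cccc}
 & k=0 & k=1 & k=2 & k=3\\ \hline
\text{voter $i$ casts a ranking} & 1 & 1/2 & \alpha,\ \beta,\text{ or }\gamma & 0\\
\text{voter $i$ tosses coins} & 1 & 1/2 & 1/4 & 1/8
\end{array}
\]
Since $\alpha,\beta,\gamma\leq1/4$, the upper entry never exceeds the lower one.
Averaging over the other ballots gives $P_{i-1}\leq P_i$.
\end{proof}

This completes the proofs of Theorems~\ref{Thm:General} and~\ref{Thm:Main}.

\section{Tightness and Extensions}\label{Sec:Tight}

\subsection{The Cases of Equality}

Keller noted that equality holds in~(\ref{Eq:Main}) when $f,g,$ and $h$ are
decided by three different voters. The table above identifies all the cases of
equality. We say that a voter {\it influences} a choice function if changing
that voter's bit changes the value of the function for some input.

\begin{proposition}
Suppose in Theorem~\ref{Thm:General} that $\alpha,\beta,\gamma<1/4$. Then
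equality holds in~(\ref{Eq:Main}) if and only if no voter influences more than
one of $f,g,h$.
\end{proposition}

\begin{proof}
If no voter influences more than one function, then $f(x),g(y),h(z)$ are
independent, and equality holds. Otherwise, we may assume that voter $n$
influences $f$ and $g$. Choose the ballots of the other voters in $\{0,1\}^3$ so
that $f(x)=x_n$ and $g(y)=y_n$ identically in $x_n,y_n$. This choice has
positive probability in the comparison of $P_{n-1}$ with $P_n$, where all these
voters toss coins. If it makes $h$ constant, let $c$ be that constant, and
otherwise let $c=1$. Then $k$ is $2$ or $3$, and the comparison in the table is
strict. Hence $P_{n-1}<P_n$ for this $c$, and~(\ref{Eq:Main}) is strict.
\end{proof}

\subsection{General Product Distributions}

The Fourier formula in~\cite{Keller} is derived only for even distributions.
The proof in Section~\ref{Sec:Proof} does not need this restriction.

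\begin{theorem}
Let the voters choose their rankings independently, according to arbitrary and
possibly different distributions. Then~(\ref{Eq:Main}) holds for all monotone
$f,g,h$ if and only if for every $i$, any two of the bits $x_i,y_i,z_i$ have
non-positive covariance.
\end{theorem}

\begin{proof}
Suppose that the covariances are non-positive. Repeat the proof of
Proposition~\ref{Prop:Cycle}, giving each coin the same bias as the bit it
replaces. Then $P_n$ is again the right hand side. The columns $k=0,1$ of the
table are still equalities, and the upper entry for $k=3$ is still $0$. For
$k=2$, we use that for $c=0$ as well as $c=1$,
\[
\Pr[x_i=y_i=c]-\Pr[x_i=c]\,\Pr[y_i=c]=\operatorname{Cov}(x_i,y_i)\leq0,
\]
and similarly for the other two pairs. Conversely, for $f(x)=x_i$, $g(y)=y_i$,
and $h\equiv1$, Inequality~(\ref{Eq:Main}) reads
$\operatorname{Cov}(x_i,y_i)\leq0$. The other pairs are symmetric.
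\end{proof}

\begin{remark}
Under $D(\alpha,\beta,\gamma)$ the three covariances are $\alpha-1/4$,
$\beta-1/4$, and $\gamma-1/4$, so the condition in Theorem~\ref{Thm:General}
cannot be weakened.
\end{remark}

\subsection{Balanced GSWFs That Are Not Monotone}

For uniform preferences and arbitrary balanced choice functions, Keller showed
that the probability of a rational outcome is at least
$5/8$~\cite[Section~4.2]{Keller}. He pointed out a gap in the proof of the bound
$2/3$ stated in~\cite[Proposition~5.2]{Kalai}, and left open whether that bound
is true. It fails already for three voters.

\begin{example}
Let $n=3$, let the preferences be uniform, and take the balanced functions
\[
f(x)=x_1,\qquad g(y)=\operatorname{Maj}(1-y_1,y_2,y_3),\qquad
h(z)=1-\operatorname{Maj}(z_1,z_2,z_3).
\]
Reversing all the rankings flips all three values, so the outcomes $000$ and
$111$ are equally likely. Put $Y=y_2+y_3$ and $Z=z_2+z_3$. The outcome $111$
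requires the first ballot to be $110$, $101$, or $100$. Its conditional
probabilities in these three cases are, respectively,
\begin{align*}
\Pr[Y=2,\ Z\leq1]&=\tfrac14-\tfrac1{36}=\tfrac{4}{18},\\
\Pr[Y\geq1,\ Z=0]&=\tfrac14-\tfrac1{36}=\tfrac{4}{18},\\
\Pr[Y\geq1,\ Z\leq1]&=1-\tfrac14-\tfrac14+\tfrac19=\tfrac{11}{18}.
\end{align*}
Hence $W(f,g,h)=2\cdot\frac16\cdot\frac{19}{18}=\frac{19}{54}$, and the outcome
is rational with probability $\frac{35}{54}<\frac23$.
\end{example}

Together with Keller's bound, the example places the answer to the following
question between $5/8$ and $35/54$.

\begin{question}
For independent uniform preferences, what is the infimum of the probability of
a rational outcome, over all $n$ and all balanced GSWFs on three alternatives
that satisfy IIA?
\end{question}

\end{document}
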